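\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\iso}{\operatorname{iso}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\se}{\operatorname{se}}
\newcommand{\inn}{\operatorname{int}}

\title{Counting self-dual interval orders without a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'inek found the four-variable generating function of self-dual interval
orders by deriving a functional equation and iterating it. We give a direct
count. A self-dual interval order is a graph in which half of the vertices may
be joined freely, while the other half choose their neighbours independently.
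Inclusion--exclusion on the first half, followed by a geometric series, gives
the full formula. The same graphs give a short bijective proof of Jel\'inek's
relation between self-dual interval orders and triangular matrices with no
zero row.
\end{abstract}

\section{Introduction}

\subsection*{Definitions}

Let $M$ be a $k\times k$ upper-triangular matrix of nonnegative integers, where
$k=\dim M\ge1$. It is \emph{row-Fishburn} if it has no zero row, and
\emph{Fishburn} if it has no zero row and no zero column. It is
\emph{primitive} if all its entries are $0$ or $1$, and \emph{self-dual} if
$M_{ij}=M_{k+1-j,\,k+1-i}$ for all $i,j$. We use the statistics
\begin{align*}
\iso M&=M_{1k}, &
\min M&=\sum_{j<k}M_{1j}, &
\max M&=\sum_{i>1}M_{ik},\\
\inn M&=\sum_{i>1,\ j<k}M_{ij}, &
\dg M&=\sum_{\substack{i+j=k+1\\ j<k}}M_{ij}, &
\se M&=\sum_{\substack{i+j>k+1\\ j<k}}M_{ij}.
\end{align*}
The \emph{size} of $M$ is the sum of its entries. The \emph{reduced size} of a
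self-dual $M$ is $\iso M+\max M+\dg M+\se M$.

Given a Fishburn matrix, take $M_{ij}$ copies of each interval $[i,j]$, and put
$[i,j]\prec[i',j']$ when $j<i'$. By Fishburn's classical correspondence
\cite{Fishburn}, this is a bijection onto the nonempty finite unlabeled
interval orders. The dimension becomes the magnitude (the number of distinct
strict down-sets). The statistics $\iso$, $\min$, $\max$ and $\inn$ count the
isolated, non-isolated minimal, non-isolated maximal and remaining elements.
Self-dual matrices correspond to self-dual orders, and primitive matrices to
orders with no two indistinguishable elements. As in \cite{Jelinek}, this
dictionary serves only to translate statements, and we work with matrices.

\subsection*{The theorems}

Put
\[
V_n(a,b)=(1+a)(1+b)^n-1,\qquad V_n=V_n(v,w),\qquad
B_n=(1+v)^n(1+z)^n(1+w)^{\binom n2}.
\]
Our main subject is the enumeration that gives Jel\'inek's paper its title.

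\begin{theorem}[{\cite[Theorem 3.1]{Jelinek}}]\label{A}
Let $S^+=\sum_M t^{\dim M}v^{\max M}w^{\se M}z^{\dg M}$, summed over the
primitive self-dual Fishburn matrices with $\iso M=1$. Then
\[
S^+=\sum_{n\ge0}t^{2n+1}\,\frac{1+tV_n}{1+t^2V_n}\,B_n
\prod_{i=0}^{n-1}\frac{V_i}{1+t^2V_i}.
\]
\end{theorem}

We also prove the other two theorems of that paper.

\begin{theorem}[{\cite[Theorem 2.1]{Jelinek}}]\label{B}
Let $G=\sum_M t^{\dim M}x^{\iso M}y^{\min M}v^{\max M}w^{\inn M}$, summed over
the primitive Fishburn matrices. Then
\[
G=\sum_{n\ge0}t^{n+1}\,\frac{V_n(x,y)}{1+tV_n}
\prod_{i=0}^{n-1}\frac{V_i}{1+tV_i}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Jelinek}}]\label{C}
Let $s,m\ge1$. Among matrices whose last column has sum $m$, the following are
equinumerous:
\begin{enumerate}
\item self-dual Fishburn matrices of reduced size $s$ with zero antidiagonal;
\item self-dual Fishburn matrices of reduced size $s$ with nonzero antidiagonal;
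\item row-Fishburn matrices of size $s$.
\end{enumerate}
Moreover, for integers $\ell,p,q$ with $p+q\ge1$, there are as many self-dual
Fishburn matrices of reduced size $s$ with $(\max,\dg,\iso)=(\ell,p,q)$ as
row-Fishburn matrices of size $s$ with $(\max,\min,\iso)=(\ell,p,q)$. All of
this remains true for primitive matrices.
\end{theorem}

\subsection*{Previous proofs}

The only earlier proof of Theorem~\ref{A} that we know is Jel\'inek's. Adapting
a construction of Haxell, McDonald and Thomason \cite{HMT}, he grows matrices
of dimension $k+2$ from those of dimension $k$ by splitting the entries of the
outer row and column. Each matrix has one invalid child, and each larger matrix
has a unique parent. For $S_k=[t^k]S^+$ this gives
\[
S_{k+2}(v,w,z)=v(1+v)(1+z)\,S_k(v+w+vw,w,z)-v\,S_k(v,w,z).
\]
He turns this into a functional equation, computes the iterates of the
substitution $v\mapsto v+w+vw$, iterates the equation and passes to the limit.
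He proves Theorem~\ref{B} in the same way, and Hwang and Jin \cite{HJ} use the
same recursive method to refine it.

For interval orders with no symmetry condition, Claesson
\cite[Section~4]{Claesson} recently gave a direct argument, in the language of
species and without marking minimal or maximal elements. He fills the rows
independently, excludes zero columns by inclusion--exclusion, and sums
geometric series. This does not apply as it stands to self-dual matrices: their
rows are not independent, and their column conditions coincide with their row
conditions.

Jel\'inek deduced Theorem~\ref{C} from Theorem~\ref{A}. Yan and Xu \cite{YX}
later found a bijection, which exchanges the antidiagonal with a central column
and then runs an iterated row and column insertion algorithm. It does not give
the enumeration by dimension in Theorem~\ref{A}.

\subsection*{What is new}

Section~\ref{sec:A} proves Theorem~\ref{A}, with all four variables, by a
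direct count. It needs no growth construction, recurrence, functional equation
or substitution. The new observation is that the self-dual count factors
completely when one sieves on only \emph{half} of the row conditions. The
resulting alternating sum is of the kind evaluated by Claesson, and we evaluate
it as he does.

Section~\ref{sec:B} obtains Theorem~\ref{B} from the same sum. That argument is
Claesson's with weights added, and we claim no new idea for it.

Section~\ref{sec:C}, which is not needed for Theorem~\ref{A}, proves
Theorem~\ref{C} by a bijection that just merges pairs of consecutive vertices.
It replaces both the exchange and the insertion algorithm of \cite{YX}.

\section{Proof of Theorem \ref{A}}\label{sec:A}

All series are formal power series in $t$ (or $u$) with polynomial
coefficients. We write $[r]=\{1,\dots,r\}$, with $[0]=\emptyset$.

\paragraph{Step 1: read the matrix as a graph.}
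Reverse the order of the columns of $M$, and number rows and columns from $0$.
Triangularity now says that the nonzero entries lie in cells $(i,j)$ with
$i+j<k$, and self-duality is ordinary symmetry. So a primitive self-dual
Fishburn matrix is the adjacency matrix of a graph on $\{0,\dots,k-1\}$, loops
allowed, in which
\begin{equation}\label{eq:graph}
\text{every edge $ij$ has $i+j<k$, and every vertex is covered by an edge.}
\end{equation}
The condition $\iso M=1$ prescribes a loop at $0$, of weight $1$. The other
loops have weight $z$, the other edges at $0$ have weight $v$, and all
remaining edges have weight $w$. For $k=6$ the allowed edges and their weights
are
\[
\left(\begin{array}{ccc|ccc}
1&v&v&v&v&v\\
v&z&w&w&w&\cdot\\
v&w&z&w&\cdot&\cdot\\ \hline
v&w&w&\cdot&\cdot&\cdot\\
v&w&\cdot&\cdot&\cdot&\cdot\\
v&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}\right).
\]
Write $k=2r+1+e$ with $e\in\{0,1\}$. Call the vertices $0,\dots,r$ \emph{low}.
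All edges and loops among them are allowed. The remaining, \emph{high},
vertices are $k-1-j$ for $0\le j<r+e$. The allowed neighbours of $k-1-j$ are
$0,\dots,j$, all of which are low.

\paragraph{Step 2: sieve on the low vertices.}
For $A\subseteq[r]$ put $a_j=|A\cap[j]|$ and $n=a_r=|A|$. Consider the graphs
of allowed edges that contain the loop at $0$, cover every high vertex, and
cover no vertex of $[r]\setminus A$. Such a graph consists of the following
independent choices.
\begin{itemize}
\item Any set of further edges within $\{0\}\cup A$. There are $n$ candidates
of weight $v$, $n$ of weight $z$ and $\binom n2$ of weight $w$, so this
contributes $B_n$.
\item For each high vertex $k-1-j$, a nonempty set of neighbours in
$\{0\}\cup(A\cap[j])$. This contributes $(1+v)(1+w)^{a_j}-1=V_{a_j}$.
\end{itemize}
Their total weight is therefore $V_{a_0}\cdots V_{a_{r-1}}V_n^{\,e}B_n$. The
vertex $0$ is covered by its loop, so inclusion--exclusion on the vertices
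$1,\dots,r$ gives
\begin{equation}\label{eq:sieve}
S_{2r+1+e}=\sum_{A\subseteq[r]}\pi_r(A)\,V_{|A|}^{\,e}\,B_{|A|},
\qquad\text{where}\quad
\pi_r(A)=(-1)^{r-|A|}\,V_{a_0}\cdots V_{a_{r-1}}.
\end{equation}

\paragraph{Step 3: sum the geometric series.}
Fix $n$. The pairs $(r,A)$ with $|A|=n$ correspond bijectively to the walks
$0=a_0,a_1,\dots,a_r=n$ with increments $0$ or $1$. Such a walk takes each step
$i\to i+1$ $(0\le i<n)$ exactly once, and each step $i\to i$ $(0\le i\le n)$
any number of times. These steps contribute the factors $uV_i$ and $-uV_i$,
respectively, to $u^r\pi_r(A)$. Hence
\begin{equation}\label{eq:P}
P_n(u):=\sum_{r\ge0}\ \sum_{\substack{A\subseteq[r]\\|A|=n}}u^r\pi_r(A)
=\frac1{1+uV_n}\prod_{i=0}^{n-1}\frac{uV_i}{1+uV_i}.
\end{equation}
Multiplying \eqref{eq:sieve} by $t^{2r+1+e}$ and summing over $r$ and $e$ gives
\[
S^+=\sum_{n\ge0}(t+t^2V_n)\,B_n\,P_n(t^2),
\]
which is Theorem~\ref{A}.\qed

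\medskip
Each factor of the formula now has a meaning. The factor $B_n$ is an arbitrary
graph on the low vertices that survive the sieve, and each $V_i$ is the
neighbourhood of a high vertex. The denominators come from runs of discarded
low vertices. The factor $1+tV_n$ accounts for the extra high vertex in even
dimension.

\begin{example}
Formula \eqref{eq:sieve} gives $S_1=1$, $S_2=V_0$, $S_3=V_0(B_1-1)$,
$S_4=V_0(V_1B_1-V_0)$ and
\[
S_5=V_0V_1B_2-V_0V_1B_1-V_0^2B_1+V_0^2.
\]
At $v=w=z=1$ these are $1,1,3,11,81$.
\end{example}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Let $k=r+1$. Reverse the columns and number from $0$ as in Step~1, so that row
$r-j$ may use the columns $0,\dots,j$. For $A\subseteq[r]$, consider the
primitive matrices with no zero row whose columns in $[r]\setminus A$ are zero.
Their rows are independent. Row $r-j$ contributes $V_{a_j}$ for $0\le j<r$, and
row $0$ contributes $V_{|A|}(x,y)$. Column $0$ is nonzero because row $r$ is.
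Inclusion--exclusion on the columns $1,\dots,r$ thus gives
\[
[t^{r+1}]\,G=\sum_{A\subseteq[r]}\pi_r(A)\,V_{|A|}(x,y).
\]
By \eqref{eq:P}, $G=\sum_{n\ge0}t\,V_n(x,y)P_n(t)$, which is
Theorem~\ref{B}.\qed

\begin{remark}
Both proofs use primitivity only to say that an unrestricted entry of weight
$\alpha$ contributes $1+\alpha$. To allow arbitrary nonnegative entries,
replace each such factor in $V_n$, $V_n(x,y)$ and $B_n$ by $1/(1-\alpha)$. The
condition $\iso M=1$ in Theorem~\ref{A} loses nothing: for $k\ge2$ the entries
$M_{11}$ and $M_{kk}$ are nonzero, so the corner entry is unrestricted.
\end{remark}

\section{Proof of Theorem \ref{C}}\label{sec:C}

Following Yan and Xu \cite{YX}, we aim at the set $\mathcal T$ of nonzero
upper-triangular matrices of nonnegative integers in which only the first row
is allowed to be zero.

\begin{proposition}
There is a bijection from the self-dual Fishburn matrices to $\mathcal T$ that
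takes $(\iso,\max,\dg,\se)$ to $(\iso,\max,\min,\inn)$. It restricts to a
bijection between the primitive matrices of the two kinds.
\end{proposition}

\begin{proof}
By a \emph{diagram} we mean a directed multigraph on the vertices
$0<1<\dots<n<\infty$, for some $n\ge0$, in which each arc goes from a smaller
vertex to a larger one. We encode both kinds of matrices as diagrams.

As in Step~1, a self-dual Fishburn matrix is a multigraph satisfying
\eqref{eq:graph}. Rename the low vertex $i$ as $2i$, and the high vertex
$k-1-j$ as $2j+1$. An edge is then allowed exactly when its smaller end is
even. (The allowed edges form a threshold graph, and this is its standard
ordering; see \cite{MP}.) Replace each loop at a vertex $a$ by an arc
$a\to\infty$, and direct the other edges upwards. We obtain exactly the
diagrams in which
\begin{itemize}
\item[(S)] every finite vertex lies on an arc, and no odd vertex has an
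out-arc.
\end{itemize}

For a matrix in $\mathcal T$ of dimension $n+1$, label the rows
$\infty,n,\dots,1$ from the top and the columns $n,\dots,0$ from the left. Read
each entry as the number of arcs from its column label to its row label. We
obtain exactly the diagrams in which
\begin{itemize}
\item[(T)] there is an arc, and every vertex other than $0$ and $\infty$ has an
in-arc.
\end{itemize}

\emph{Merging.} Assume (S). A finite vertex $a>0$ with no in-arc has an
out-arc, so it is even. Then $a-1$ is odd, so it has an in-arc and no out-arc.
Merge every such $a$ with $a-1$, and renumber the finite vertices in order. The
result satisfies (T).

\emph{Splitting.} Assume (T). Go through the finite vertices in order, handing
out the labels $0,1,2,\dots$. When a vertex with an out-arc is due an odd
label, split it into two consecutive vertices, the first taking its in-arcs and
the second its out-arcs. Now no odd vertex has an out-arc, and every positive
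finite vertex lies on an arc. So does $0$, because the least vertex on an arc
is finite and has no in-arc, and so by (T) it is $0$. Thus the result satisfies
(S).

After splitting, the positive finite vertices with no in-arc are exactly the
second halves. So merging undoes splitting. After merging, we see from left to
right that each vertex is due its old label (the smaller one, if it was
merged), and that it is split exactly when it was merged. So splitting undoes
merging.

Merging never identifies two vertices with out-arcs or two vertices with
in-arcs, so it preserves the multiplicities of arcs. It also leaves $0$ and
$\infty$ alone. It therefore preserves the numbers of arcs $0\to\infty$, of
other arcs out of $0$, of other arcs into $\infty$, and of remaining arcs.
These four numbers are $(\iso,\max,\dg,\se)$ under the first encoding and
$(\iso,\max,\min,\inn)$ under the second.
\end{proof}

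For example, the arcs $0\to1$, $0\to3$, $2\to3$, $2\to4$, $4\to\infty$ satisfy
(S). The vertex $2$ has no in-arc and is merged with $1$. After renumbering,
the arcs are $0\to1$, $0\to2$, $1\to2$, $1\to3$, $3\to\infty$.

\begin{proof}[Proof of Theorem \ref{C}]
The bijection takes reduced size to size, preserves the sum of the last column,
and takes the sum of the antidiagonal to the sum of the first row. The members
of $\mathcal T$ with nonzero first row are the row-Fishburn matrices. This
matches class~2 with class~3 and proves the refined statement. From a member of
$\mathcal T$ with zero first row, delete the first row and the first column,
which is also zero. This is a bijection onto the row-Fishburn matrices that
preserves the size, the sum of the last column and primitivity. It matches
class~1 with class~3.
\end{proof}

\begin{remark}
The Proposition also proves the case $t=1$ of Theorem~\ref{A} without signs.
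Filling the rows of a primitive matrix in $\mathcal T$ with corner entry $1$
independently gives
\[
S^+\big|_{t=1}=\sum_{n\ge0}(1+z)^n\,V_0V_1\cdots V_{n-1}.
\]
This agrees with Theorem~\ref{A}, since $B_n=(1+z)^n\prod_{i<n}(1+V_i)$.
\end{remark}

\end{document}
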